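\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bp}{{\boldsymbol{p}}}
\newcommand{\bq}{{\boldsymbol{q}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\tw}{{\rm tow}}
\newcommand{\subs}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\smallskip}
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

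\title{Undecidable regularity of refinable functions\\ and the complexity of the joint spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularity of a refinable function in $L_2$ is found from finitely many eigenvalues. Its regularity in $C$ is expressed by the joint spectral radius of matrices of a very special form. We prove that this special form does not help: the joint spectral radius of an arbitrary family of rational matrices can be encoded exactly in the H\"older exponent of a scalar interpolatory refinable function. As a consequence, no algorithm decides whether that exponent is at least $\frac12$, even if the dilation and the support of the mask are fixed. We also prove that the stability problem for matrices (is the joint spectral radius less than one?) cannot be solved in time bounded by a tower of exponentials of any fixed height. The same lower bound follows for the continuity of refinable functions and for the convergence of subdivision schemes. The results hold for univariate equations with integer dilations, and the results on H\"older exponents and on convergence hold also for dyadic equations in four or more variables.

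\begin{flushright}
\noindent{\bf Classification (MSC): 42C40, 65D17, 15A60, 68Q17, 03D35}
\end{flushright}
\end{abstract}

\section{Introduction}

\subs{1.1. Two methods of computing the regularity}

A refinable function is a compactly supported solution of the equation
\begin{equation}\label{eq.ref}
\varphi(\bx)\ =\ \sum_{\bk\in\z^n} c_{\bk}\,\varphi(M\bx-\bk),\qquad \bx\in\re^n,
\end{equation}
with an expanding integer matrix $M$ and finitely many nonzero coefficients. Such functions generate wavelets and arise as limits of subdivision schemes. In both roles the basic problem is to read the smoothness of $\varphi$ from the coefficients.

The {\em matrix method}~\cite{CDM,DL,HJ} expresses the H\"older exponent of $\varphi$ in $C(\re^n)$ by the joint spectral radius of the transition matrices. Charina and Protasov~\cite{CP} extended it to anisotropic dilations. The {\em Littlewood--Paley method}~\cite{E,V,H} needs only ordinary eigenvalues, and Protasov and Zaitseva~\cite{PZ} extended it to anisotropic dilations as well. It is a finite procedure, but, as noted in~\cite{PZ}, it measures smoothness in $L_2$ and not in $C$.

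For the regularity in $C$ no finite procedure is known. The invariant polytope algorithm~\cite{GP,Me} and the tree-based method~\cite{MR} have produced exact exponents for many wavelets and subdivision schemes, but they are not guaranteed to terminate. For general matrices, the joint spectral radius is NP-hard to approximate~\cite{TB}, and it is undecidable whether it exceeds one~\cite{BT}. These results do not apply to equation~(\ref{eq.ref}), because its transition matrices are far from general: all of them are filled, in a Toeplitz pattern, with the same few numbers $c_{\bk}$. To our knowledge, no lower bound for the complexity of the regularity problem has been available.

\subs{1.2. The regularity in $C$ admits no finite procedure}

We show that refinement equations are as hard as arbitrary matrices. Theorem~\ref{th.univ} associates to a family $\cA$ of rational matrices an interpolatory mask with rational coefficients, whose refinable function has the H\"older exponent
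$$
\alpha(\varphi)\ =\ \gamma\,-\,\frac1L\,\log_2\rho(\cA).
$$
Here $\rho(\cA)\in[\frac12,2]$ is the joint spectral radius, $\gamma\in(0,1)$ is a prescribed rational number, and $L$ is an explicit integer. The mask can be chosen univariate, with dilation $2^L$, or four-variate, with dilation $2I$. This has three consequences.

\smallskip
1) It is undecidable whether $\alpha(\varphi)\ge\gamma$, even for convergent interpolatory schemes with a fixed dilation and a fixed support (Theorem~\ref{th.undec}). So the method of~\cite{PZ} has no counterpart in the space $C$.

\smallskip
2) Convergence of subdivision schemes and continuity of refinable functions cannot be decided in elementary time (Theorem~\ref{th.conv}).

\smallskip
3) The H\"older exponent of a continuous refinable function with a rational mask is not bounded below by the reciprocal of any elementary function of the size of the mask (Corollary~\ref{c.small}).

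\subs{1.3. The stability problem}

Items 2) and 3) need a new result on matrices. The {\em stability problem} asks whether $\rho(\cA)<1$ for a given finite family of rational matrices. It is the question of asymptotic stability of a linear switching system. Its decidability is a well-known open problem~\cite{BT,J}, and the standard lower bound is NP-hardness~\cite{TB}.

Theorem~\ref{th.stab} shows that the stability problem is not solvable in elementary time, already for matrices of Euclidean norm at most one. For such matrices Lagarias and Wang~\cite{LW} proved that $\rho(\cA)=1$ implies the existence of a product with spectral radius one, and gave a bound of tower type for its length. We show that their bound cannot be replaced by any elementary one.

\subs{1.4. Notation}

Vectors and masks are denoted by bold letters. For a finite family $\cA=\{A_1,\ldots,A_K\}$ of $d\times d$ matrices,
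$$
\rho(\cA)\ =\ \lim_{k\to\infty}\ \max_{a_1,\ldots,a_k}\|A_{a_k}\cdots A_{a_1}\|^{1/k}.
$$
Matrix norms are Euclidean operator norms unless stated otherwise. By the theorem of Berger and Wang~\cite{BW}, $\rho(\cA)$ is the supremum of $\rho(P)^{1/k}$ over all $k$ and all products $P$ of length $k$.

We put $\tw(0)=1$ and $\tw(h+1)=2^{\tw(h)}$. A function is {\em elementary} if it is bounded by a tower of exponentials of fixed height. An algorithm works in {\em elementary time} if its running time is an elementary function of the length of the input.

By polynomials we mean Laurent polynomials $f(\bz)=\sum f_{\bj}\bz^{\bj}$. The norms $\|f\|_1$ and $\|f\|_2$ are those of the sequence of coefficients. We deal only with dilations $M=mI$, $m\ge2$. The {\em mask} of~(\ref{eq.ref}) is $\bc(\bz)=\sum c_{\bk}\bz^{\bk}$. It satisfies the {\em sum rules} if its coefficients sum to one on each residue class modulo $m$. It is {\em interpolatory} if $c_{m\bk}=\delta_{\bk}$, where $\delta_0=1$ and $\delta_{\bk}=0$ otherwise. The H\"older exponent $\alpha(\varphi)$ is the supremum of all $\alpha\le1$ such that $\|\varphi(\cdot+\bh)-\varphi\|_\infty=O(\|\bh\|^\alpha)$.

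\section{The roadmap for the main results}

\subs{2.1. The matrix method: an overview}

For a polynomial $b$, put $b^{[k]}(\bz)=b(\bz)\,b(\bz^m)\cdots b(\bz^{m^{k-1}})$. The subdivision scheme with a mask $\bc$ {\em converges} if there is a continuous function $\varphi\not\equiv0$ such that $\max_{\bj}|\bc^{[k]}_{\bj}-\varphi(m^{-k}\bj)|\to0$. In this case $\varphi$ solves~(\ref{eq.ref}).

We use the norms
$$
|f|_k\ =\ \max_{\eps\in\z^n}\ \sum_{\bj\,\equiv\,\eps\ ({\rm mod}\ m^k)}|f_{\bj}| .
$$
They do not increase in $k$, and $|f|_0=\|f\|_1$. The triangle inequality gives
\begin{equation}\label{eq.sub}
\bigl|f(\bz)\,g(\bz^{m^k})\bigr|_{k+l}\ \le\ |f|_k\,|g|_l .
\end{equation}
For a digit $\eps\in\{0,\ldots,m-1\}^n$, define the decimation $D_\eps f=\sum_{\bj}f_{m\bj+\eps}\,\bz^{\bj}$ and the {\em transition operator} $T^b_\eps f=D_\eps(bf)$. Note that $D_\eps\bigl(g(\bz^m)f\bigr)=g\,D_\eps f$. Hence $T^b_{\eps_k}\cdots T^b_{\eps_1}f$ collects the coefficients of $b^{[k]}f$ in one residue class modulo $m^k$. The largest $\ell_1$-operator norm of such a product is $|b^{[k]}|_k$, and it is attained at $f=1$. Therefore the number
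$$
\rho(b)\ =\ \lim_{k\to\infty}|b^{[k]}|_k^{1/k}
$$
is the joint spectral radius of the operators $T^b_\eps$ on any invariant space of polynomials that contains $1$. It does not change if $b$ is multiplied by a monomial.

The space $\cP$ of polynomials with exponents in a large cube is invariant under the operators $T^{\bc}_\eps$. Under the sum rules, so is its subspace $\{f: f(1,\ldots,1)=0\}$. Let $\sigma(\bc)$ be the joint spectral radius on this subspace. It is the growth rate of the first differences of the sequences $\bc^{[k]}$. The following fact is classical~\cite{CDM,HJ,H}.

\smallskip
\noindent\textbf{Theorem A.} {\em Let $\bc$ satisfy the sum rules. Its subdivision scheme converges if and only if $\sigma(\bc)<1$. If the scheme converges and $\bc$ is interpolatory, then $\alpha(\varphi)=-\log_m\sigma(\bc)$.}

\subs{2.2. What is the obstacle?}

We want a mask for which $\sigma(\bc)$ is an explicit function of $\rho(\cA)$. An approximate relation is useless, since the hard instances have $\rho(\cA)$ equal to one or extremely close to it. But every coefficient of a mask appears at many places of the transition matrices. So together with the matrices $A_a$ we inevitably get many unwanted ones, and these must not increase the joint spectral radius at all. For $m=2$ there are moreover only $2^n$ transition matrices, whatever the size of $\cA$. Finally, the sum rules force further nonzero coefficients into every residue class.

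\subs{2.3. The solution: four steps}

\textbf{Step 1.} A product of rotations and orthogonal projections has norm one only if certain words coincide. We use such comparisons to build nested binary counters, and then a tiling of a rectangle of tower size. This gives the lower bound for the stability problem (Section~\ref{s.stab}).

\smallskip
\textbf{Step 2.} For a large dilation $m$, we represent the basis vectors of $\re^d$ by polynomials with small mutual correlations. The transition operators then have the form $A_aG$, where $G$ is either scalar or small (Proposition~\ref{p.gamma}). This settles the univariate case.

\smallskip
\textbf{Step 3.} One step with dilation $2^L$ is replaced by $L$ dyadic steps. A second variable marks the moments when the mask of Step~2 is applied. We concentrate that mask near the frequency $\frac12$, so that applying it at a wrong moment causes a strong cancellation (Proposition~\ref{p.clock}).

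\smallskip
\textbf{Step 4.} Two more variables restore the sum rules and the interpolation property. The polynomial of Step~3 is placed on a face of the support of the mask, where the other coefficients cannot influence it (Lemma~\ref{l.face}).

\section{Auxiliary results}

The first lemma is an effective form of the known fact that irreducible families are non-defective~\cite{BW}.

\begin{lemma}\label{l.norm}
Given a family of rational matrices with joint spectral radius $\rho\in[\frac12,2]$, one can find in elementary time a family of rational matrices $A_a$ with the same joint spectral radius and a positive integer $C$ such that
\begin{equation}\label{eq.C}
\|A_{a_k}\cdots A_{a_1}\|\ \le\ C\rho^k\qquad\mbox{for all } k\ge0 \mbox{ and all } a_1,\ldots,a_k .
\end{equation}
\end{lemma}
{\tt Proof} is in the Appendix.
\medskip

The second lemma goes back to \'Swierczkowski~\cite{Sw}. Rational rotations were used to compare words in~\cite{BJKP}.

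\begin{lemma}\label{l.free}
Distinct words in the rotations
$$
R_0=\frac15\begin{pmatrix}3&-4&0\\4&3&0\\0&0&5\end{pmatrix},\qquad
R_1=\frac15\begin{pmatrix}5&0&0\\0&3&-4\\0&4&3\end{pmatrix}
$$
have distinct products.
\end{lemma}
{\tt Proof.} Modulo $5$ we have $5R_0\equiv(1,3,0)^T(3,1,0)$ and $5R_1\equiv(0,1,3)^T(0,3,1)$. Each of the two rows has a nonzero scalar product with each of the two columns. So for a product $P$ of length $k\ge1$, the integer matrix $5^kP$ is nonzero modulo $5$, and its range modulo $5$ is that of the leftmost factor. Thus $P$ determines $k$ and the leftmost factor. Cancel this factor and repeat.
\eop

A {\em Wang tile} is a unit square with coloured sides. Tiles are not rotated, and in a tiling adjacent sides have the same colour. One colour is called white. We use the standard encoding of computations by tilings, see~\cite{EB}.

\smallskip
\noindent\textbf{Theorem B.} {\em For every deterministic one-tape Turing machine there are a constant $c$ and a polynomial-time algorithm that turns an input $x$ into a finite set of Wang tiles with the following properties. If some rectangle has a tiling with white border, then the machine accepts $x$. If the machine accepts $x$ in $T$ steps, then every rectangle with integer sides at least $T+|x|+c$ has such a tiling.}

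\section{The complexity of the stability problem}\label{s.stab}

\begin{theorem}\label{th.stab}
For finite families $\cA$ of rational matrices of Euclidean norm at most one, the following hold.

\smallskip
\noindent\textbf{1)} No algorithm decides in elementary time whether $\rho(\cA)<1$.

\smallskip
\noindent\textbf{2)} For every $h$, one can construct in time $2^{O(h)}$ a family with $\rho(\cA)=1$ in which every product of spectral radius one has length at least $\tw(h)$.

\smallskip
\noindent\textbf{3)} For every $h$, one can construct in time $2^{O(h)}$ a family with $2^{-1/\tw(h)}\le\rho(\cA)<1$.
\end{theorem}

Put $\ell_0=1$ and $\ell_{i+1}=\ell_i\,2^{\ell_i}$, so that $\ell_h\ge\tw(h)$. Given $h$ and a set $\cW$ of Wang tiles, we construct a family $\cA(\cW,h)$. The idea of nested counters is due to Stockmeyer~\cite{St}.

\subs{4.1. Words and layers}

There are $h+1$ {\em counter layers}, numbered $0,\ldots,h$, and one {\em main layer}. The main layer uses the tiles of $\cW$. The counter layers use four tiles, indexed by $x,c\in\{0,1\}$, with bottom colour $x$, left colour $c$, top colour $x+c\pmod 2$, and right colour $xc$. Consider a matching row of $\ell$ counter tiles whose leftmost colour is $1$. Its top word is its bottom word plus one modulo $2^\ell$, with the lowest bit on the left. Its rightmost colour is $1$ precisely when the bottom word consists of ones.

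A {\em letter} consists of a tile and a parity bit for each layer, and of one more bit, the {\em flag}. Every letter {\em ends a row} of layer $0$. For $i<h$, a letter ends a row of layer $i+1$ if it ends a row of layer $i$ and its tile in layer $i$ has right colour $1$. The same condition for $i=h$ defines the letters that {\em end a page}. The rows of the main layer are those of layer $h$. In this way every word is cut into rows, separately in each layer, and into pages.

A letter $s'$ {\em may follow} a letter $s$ if these conditions hold.

\smallskip
(a) In each layer where $s$ does not end a row, the right colour of $s$ is the left colour of $s'$, and their parity bits coincide.

(b) In each layer where $s$ ends a row, the parity bits differ. If it is a counter layer, the left colour of $s'$ is $1$. If it is the main layer, the right colour of $s$ and the left colour of $s'$ are white.

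(c) If $s$ does not end a row of the main layer, the flags coincide. Otherwise the flag of $s'$ is $1$ exactly when $s$ ends a page. If the flag of $s'$ is $1$, its main tile has a white bottom.

\smallskip
These rules enforce horizontal matching inside rows. They also make the left, right and bottom sides of each page white in the main layer. Vertical matching relates distant letters, and the matrices will be responsible for it.

\subs{4.2. The matrices}

Number all colours by nonnegative integers and put $R(c)=R_0^{\,c}R_1$. By Lemma~\ref{l.free}, distinct words of colours give distinct products of these rotations. Equip the space of $3\times3$ matrices with the Frobenius norm. Then $\Pi X=\frac13(\tr X)I$ is an orthogonal projection.

For each layer and each $\pi\in\{0,1\}$ take a copy of this space, called a {\em register}. A letter $s$ acts on it as follows. Let $c_{\rm top}$ and $c_{\rm bot}$ be the top and bottom colours of $s$ in that layer.

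\smallskip
If the parity bit of $s$ in that layer is $\pi$, the action is $X\mapsto R(c_{\rm top})X$.

Otherwise it is $X\mapsto XR(c_{\rm bot})^{-1}$, followed by $\Pi$ if $s$ ends a row of that layer.

\smallskip
\noindent Let $O(s)$ be the tensor product of these operators over all $2h+4$ registers. Let $\{e_s\}$ be an orthonormal basis indexed by the letters. The family $\cA(\cW,h)$ consists of the matrices
$$
A_{s,s'}\ =\ (e_{s'}e_s^T)\otimes O(s'),\qquad s' \mbox{ may follow } s .
$$
They are rational and have norm at most one. They are computed in time $2^{O(h)}$ times a polynomial in the size of $\cW$.

\begin{prop}\label{p.tile}
We have $\rho(\cA(\cW,h))=1$ if and only if the rectangle of width $\ell_h$ and height $2^{\ell_h}$ has a tiling by $\cW$ with white border.
\end{prop}
{\tt Proof.} A product of our matrices vanishes unless it is $A_{s_{k-1},s_k}\cdots A_{s_0,s_1}$ for a word $s_0\ldots s_k$ obeying (a)--(c). Call an infinite word {\em admissible} if it obeys (a)--(c) and the products of all its prefixes have norm one. Since no factor has norm greater than one, $\rho=1$ if and only if there are products of norm one of every length. By K\"onig's lemma, this means that an admissible word exists.

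The norm of a product is the product of the norms in the separate registers. Fix one register. Between two consecutive applications of $\Pi$, it reads exactly two consecutive rows of its layer. Apart from $\Pi$, these rows act as the isometry $X\mapsto PXQ^{-1}$, where $P$ encodes the top word of the first row and $Q$ the bottom word of the second. So the norm in this register is the product of the numbers $\frac13|\tr PQ^{-1}|$ over all such pairs of rows. For rotations, this number is at most one and equals one only if $P=Q$, that is, if the two words coincide. Each layer has registers of both parities. Hence in an admissible word all consecutive rows of each layer match vertically, with finitely many exceptions at the beginning. Conversely, a word obeying (a)--(c) in which all consecutive rows match is admissible.

Take an admissible word. We claim that eventually all rows of layer $i$ have length $\ell_i$. This is clear for $i=0$. If it holds for $i$, then the bottom words of late rows of layer $i$ run cyclically through the residues modulo $2^{\ell_i}$. So exactly one row in every $2^{\ell_i}$ has rightmost colour $1$, which gives the claim for $i+1$. In the same way,
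\begin{equation}\label{eq.page}
\mbox{page ends eventually occur exactly once in every } \ell_{h+1} \mbox{ letters.}
\end{equation}
The main layer of a late page is thus a tiling of the required rectangle. Its top side is white because it matches the bottom side of the next page.

Conversely, given a tiling, start all counters from zero and repeat the tiling on every page. This is an admissible word of period $\ell_{h+1}$.
\eop

{\tt Proof of Theorem~\ref{th.stab}.} By the time hierarchy theorem, some language is decidable by a one-tape machine in time $\tw(|x|)$ but is not decidable in elementary time. Given $x$, take the tiles $\cW$ from Theorem~B and $h=|x|+c'$, where $c'$ is a large constant. By Proposition~\ref{p.tile}, $x$ belongs to the language if and only if $\rho(\cA(\cW,h))=1$. The family is computed in exponential time. This proves 1).

Now let $\cW$ consist of a single white tile, so that $\rho=1$. If a product has spectral radius one, then all its powers have norm one, and the corresponding periodic word is admissible. By~(\ref{eq.page}), the length of the product is a multiple of $\ell_{h+1}$. This proves 2).

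In the same family, multiply by $\frac12$ all matrices $A_{s,s'}$ for which $s'$ ends a page. Every admissible word of the old family contains page ends. So the new family has no infinite word with all products of norm one, and $\rho<1$. One period of the admissible word constructed above now gives a product of length $\ell_{h+1}$ with spectral radius $\frac12$. This proves 3).
\eop

\section{Every joint spectral radius is an exponent of regularity}\label{s.univ}

\begin{theorem}\label{th.univ}
Fix a rational number $\gamma\in[0,1)$. Given a family $\cA$ of rational matrices with $\frac12\le\rho(\cA)\le2$, one can construct in elementary time an integer $L$ and two interpolatory masks with rational coefficients that satisfy the sum rules. The first has $n=1$, $m=2^L$, and the second has $n=4$, $m=2$. For each of them,
\begin{equation}\label{eq.main}
-\log_m\sigma(\bc)\ =\ \gamma\,-\,\frac1L\,\log_2\rho(\cA).
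\end{equation}
Moreover, the following hold.

\smallskip
\noindent\textbf{1)} If $\gamma>0$, both schemes converge, and~(\ref{eq.main}) is equal to $\alpha(\varphi)$.

\smallskip
\noindent\textbf{2)} The univariate equation has a nonzero continuous compactly supported solution if and only if its scheme converges.

\smallskip
\noindent\textbf{3)} Suppose $\cA$ consists of $K$ matrices of size $d$ and satisfies~(\ref{eq.C}) with a given $C$. Then $L$, and finite sets containing the supports of the masks, can be chosen to depend only on $\gamma,K,d,C$.
\end{theorem}

By Lemma~\ref{l.norm}, we may assume~(\ref{eq.C}) throughout this section. We write $\rho=\rho(\cA)$. The number $L\ge8$ is a multiple of $4$ such that $\gamma L$ is an integer, $L>1/(1-\gamma)$, and $L>1/\gamma$ if $\gamma>0$. Further explicit lower bounds for $L$, depending only on $\gamma,K,d,C$, appear below.

\subs{5.1. A large dilation}

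Put $N=dC$ and
$$
V_j(y)\ =\ \sum_{s=(j-1)N+1}^{jN}y^{2^s},\qquad j=1,\ldots,d .
$$
Let $U\ne0$ be a rational polynomial with exponents in $[0,\Lambda)$, where $\Lambda$ is an integer. Put
$$
E_j(y)=U(y)\,V_j(y^{2\Lambda}),\qquad \Delta=2^{Nd+2}\Lambda,\qquad \nu^2=N\|U\|_2^2 .
$$
The polynomials $E_j$ have pairwise disjoint supports in $[0,\Delta)$, and $\|E_j\|_2=\nu$. For a dilation $m\ge(4K+2)\Delta$, define
\begin{equation}\label{eq.Gamma}
\Gamma(y)\ =\ \nu^{-2}\sum_{a=1}^K y^{2a\Delta}\sum_{i,j=1}^d (A_a)_{ij}\,E_i(y^m)\,E_j(y^{-1}).
\end{equation}
The exponents of $\Gamma$ lie in $[0,m\Delta)$, and their residues modulo $m$ lie in $(\Delta,2K\Delta]$. The entries of $A_a$ are at most $2C$ in modulus, and $\|E_j\|_1\le\nu\sqrt\Delta$. Hence
\begin{equation}\label{eq.l1}
\|\Gamma\|_1\ \le\ 2CKd^2\Delta .
\end{equation}

\begin{prop}\label{p.gamma}
For the dilation $m$, the span of $E_1,\ldots,E_d$ is invariant under all operators $T^\Gamma_\eps$, and $T^\Gamma_{2a\Delta}$ acts on it by the matrix $A_a$. Furthermore,
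\begin{equation}\label{eq.Gk}
|\Gamma^{[k]}|_k\ \le\ C^2\sqrt\Delta\;\rho^k,\qquad k\ge0 .
\end{equation}
In particular, $\rho(\Gamma)=\rho$.
\end{prop}
{\tt Proof.} Define $d\times d$ matrices $G_t$ by
$$
\nu^{-2}E_i(y^{-1})E_j(y)\ =\ \sum_{|t|<\Delta}(G_t)_{ij}\,y^t .
$$
The left-hand side is the product of two factors,
$$
\|U\|_2^{-2}\,U(y^{-1})U(y)\qquad\mbox{and}\qquad N^{-1}V_i(y^{-2\Lambda})V_j(y^{2\Lambda}).
$$
The first has exponents in $(-\Lambda,\Lambda)$, constant term $1$, and all coefficients at most $1$ in modulus. The exponents of the second are multiples of $2\Lambda$, and its constant term is $\delta_{i-j}$. Its other coefficients are at most $1/N$, because a nonzero integer has at most one representation $2^s-2^{s'}$. Each coefficient of the product comes from at most one pair of terms. Therefore $G_0=I$, and for every $t$,
\begin{equation}\label{eq.alt}
\mbox{either}\quad G_t=\kappa I \ \mbox{ with } |\kappa|\le1,\qquad\mbox{or}\quad \|G_t\|\le d/N=1/C .
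\end{equation}

For $f=\sum_j x_jE_j$, we have
$$
\Gamma f\ =\ \sum_{a=1}^K\ \sum_{|t|<\Delta}y^{2a\Delta+t}\sum_{i=1}^d(A_aG_t\bx)_i\,E_i(y^m).
$$
The numbers $2a\Delta+t$ are distinct and lie in $[0,m)$. So $T^\Gamma_\eps$ acts on the span by $A_aG_t$ if $\eps=2a\Delta+t$, and by zero if $\eps$ is not of this form. This proves the first assertion.

Consider a product of $k$ matrices $A_aG_t$ in which $s$ of the matrices $G_t$ are non-scalar. These cut the product into at most $s+1$ pieces. By~(\ref{eq.C}) and~(\ref{eq.alt}), its norm is at most $C^{s+1}C^{-s}\rho^k=C\rho^k$.

Next, $T^\Gamma_\eps1$ is either zero or $\sum_i x_iE_i$ with $\bx=\nu^{-2}A_a\bq$, where $q_j$ is the coefficient of $y^{2a\Delta-\eps}$ in $E_j$. The supports are disjoint, so $\|\bq\|\le\nu$ and $\|\bx\|\le C\rho/\nu$. Thus any product of $k\ge1$ transition operators maps $1$ to a polynomial with at most $\Delta$ terms and with $\ell_2$-norm at most $C^2\rho^k$. This gives~(\ref{eq.Gk}).
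\eop

\subs{5.2. The univariate mask}

{\tt Proof of Theorem~\ref{th.univ} for $n=1$.} Take $U=1-y$ and $\Lambda=2$. Choose $m=2^L$ so large that $m\ge(4K+2)\Delta$ and $m^{1-\gamma}\ge8C^2\sqrt\Delta$. Put
$$
b\ =\ m^{-\gamma}\,\Gamma\,+\,b_0,\qquad b_0(y)=\frac4m\sum_{m/2\,\le\, t\,<\,3m/4}y^t,
$$
and $\bc(y)=y^{1-m}(1+y+\cdots+y^{m-1})\,b(y)$. Thus $c_k=b_k+\cdots+b_{k+m-1}$.

Since $E_j(1)=0$, the coefficients of $\Gamma$ sum to zero on every interval $[mi,mi+m)$. Hence $c_{mi}=\delta_i$. The sum rules hold because $b(1)=1$. Finally,
$$
T^{\bc}_\eps\bigl((1-y)f\bigr)\ =\ (1-y)\,D_\eps\bigl(y^{1-m}bf\bigr),
$$
so $\sigma(\bc)=\rho(b)$.

We show that $\rho(b)=\tau$, where $\tau=m^{-\gamma}\rho$. Let $f$ have exponents in $[0,\Delta)$. The exponents of $\Gamma f$ have residues in $[0,m/2)$, and the exponents of $b_0f$ lie in $[m/2,m)$. So the space of such $f$ is invariant under all $T^b_\eps$. On it, $T^b_\eps=m^{-\gamma}T^\Gamma_\eps$ for $\eps<m/2$, and $T^b_\eps$ has $\ell_1$-norm at most $4/m$ for $\eps\ge m/2$. Proposition~\ref{p.gamma} gives $\rho(b)\ge\tau$. By~(\ref{eq.Gk}), a product of length $k$ with $s$ factors of the second kind has $\ell_1$-norm at most
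$$
\bigl(C^2\sqrt\Delta\bigr)^{s+1}(4/m)^s\,\tau^{k-s}\ \le\ C^2\sqrt\Delta\;\tau^k .
$$
Hence $\rho(b)=\tau$, which is~(\ref{eq.main}).

It remains to prove 2). Let $\varphi\not\equiv0$ be a continuous compactly supported solution. The exponents of $\bc$ lie in $[1-m,m\Delta)$, so $\varphi$ is supported in $[-1,\Delta+1]$. In particular $\varphi(j)=0$ for integers $j\notin[0,\Delta]$. The polynomial $b$ has no exponents with residues in $[m-\Delta,m)$. Therefore $c_{mi-j}=c_{mi}=\delta_i$ for $0\le j\le\Delta$, and
$$
\varphi(i)\ =\ \sum_jc_{mi-j}\,\varphi(j)\ =\ \delta_i\sum_j\varphi(j).
$$
Iterating the equation, we get $\varphi(m^{-k}j)=\varphi(0)\,\bc^{[k]}_j$. So $\varphi(0)\ne0$ and the scheme converges. The converse is clear.
\eop

\subs{5.3. From the dilation $2^L$ to the dilation $2$}

From now on the dilation is $2$, and the symbols $|\cdot|_k$, $T_\eps$ and $b^{[k]}$ refer to it. The letter $m$ stands for the number $2^L$. We put
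$$
\Gamma_s(y)=\Gamma(y)\Gamma(y^m)\cdots\Gamma(y^{m^{s-1}}),\qquad \tau=2^{-\gamma}\rho^{1/L}\in\bigl(\tfrac12,2\bigr].
$$
In~(\ref{eq.Gamma}) we now take
$$
Q=2^{3L/4},\qquad U(y)=\Bigl(\sum_{t=0}^{Q-1}(-y)^t\Bigr)^{400},\qquad\Lambda=400\,Q .
$$
Then $\Delta$ is a constant multiple of $m^{3/4}$. So we can choose $L$ so large that each of the numbers
$$
(4K+2)\Delta,\qquad 2CKd^2\Delta,\qquad C^2\sqrt\Delta,\qquad 2CKd^2N\Lambda
$$
is at most $m$. By~(\ref{eq.l1}) and~(\ref{eq.Gk}), we have $\|\Gamma\|_1\le m$ and $|\Gamma_s|_{sL}\le m\rho^s$. Now~(\ref{eq.sub}) gives
\begin{equation}\label{eq.run}
|\Gamma_s|_{(s-1)L}\ \le\ m^2\rho^{s-1}\ \le\ m^3\rho^s,\qquad s\ge1 .
\end{equation}

\begin{lemma}\label{l.pair}
If $1\le t\le3L/2$ and $t\ne L$, then $\bigl\|\Gamma(y)\Gamma(y^{2^t})\bigr\|_1\le m^{-43}\rho^2$.
\end{lemma}
{\tt Proof.} For $|y|=1$, put $\psi(y)=Q^{-400}|U(y)|$. Then $\psi(y)\le1$ and $\psi(y)\le\bigl(2/(Q|1+y|)\bigr)^{400}$. Let $1\le j\le L/2$. If $|1+y|<2^{-j}$, then $|1-y^{2^j}|<1$, and so $|1+y^{2^j}|>1$. Thus one of $|1+y|$ and $|1+y^{2^j}|$ is at least $2^{-j}$, and
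\begin{equation}\label{eq.psi}
\psi(y)\,\psi(y^{2^j})\ \le\ \bigl(2^{j+1}/Q\bigr)^{400}\ \le\ m^{-50}.
\end{equation}
We have $|V_j|\le N$ on the circle, and $\Lambda\|U\|_2^2\ge|U(-1)|^2=Q^{800}$. Hence
$$
|\Gamma(y)|\ \le\ 2CKd^2N\Lambda\,\psi(y)\psi(y^m)\ \le\ m\,\psi(y)\,\psi(y^{2^L}).
$$
If $t\le L/2$, apply~(\ref{eq.psi}) to $\psi(y)\psi(y^{2^t})$. Otherwise apply it to $\psi(y^{2^L})\psi(y^{2^t})$, with $j=|t-L|$. In both cases $|\Gamma(y)\Gamma(y^{2^t})|\le m^{-48}$ on the circle, and this bounds every coefficient. There are at most $m^2(1+2^t)\le m^4$ coefficients, and $\rho^2\ge\frac14\ge m^{-1}$.
\eop

Let $\theta=2^{-10}$ and define the bivariate polynomial
$$
g(y,u)\ =\ \theta\ +\ \theta^{1-L}\,2^{-\gamma L}\,u\,\Gamma(y).
$$

\begin{prop}\label{p.clock}
We have $\rho(g)=\tau$ and $|g^{[k]}|_k\le m^{14}\tau^k$ for all $k\ge0$.
\end{prop}
{\tt Proof.} Expand $g^{[k]}$. Each term is determined by the moments $0\le t_1<\cdots<t_s<k$ at which the second summand is chosen. It is equal to
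\begin{equation}\label{eq.term}
u^{2^{t_1}+\cdots+2^{t_s}}\cdot\theta^{k-sL}\,2^{-\gamma Ls}\,F(y),\qquad F(y)=\prod_{i=1}^s\Gamma(y^{2^{t_i}}).
\end{equation}
The exponents of $u$ in different terms are distinct modulo $2^k$. So $|g^{[k]}|_k$ is the largest of the norms of these terms. The choice $k=sL$, $t_i=(i-1)L$ gives the norm $2^{-\gamma k}|\Gamma_s|_{sL}$. By Proposition~\ref{p.gamma}, $\rho(g)\ge\tau$.

For $s=0$ the norm is $\theta^k\le\tau^k$. Let $s\ge1$. Call a gap $t_{i+1}-t_i$ {\em long} if it exceeds $3L/2$, and {\em short} if it is neither long nor equal to $L$. Let there be $s_1$ short gaps and $s_2$ long ones. They cut the sequence of moments into $s_1+s_2+1$ {\em runs}, within which all gaps are $L$.

Select the first, third, fifth, \dots\ short gaps. Their pairs of endpoints are disjoint, and there are at least $s_1/2$ of these pairs. Removing them takes from each run at most its first and its last moment. Thus the moments are split into the selected pairs and at most $s_1+s_2+1$ runs. Apply~(\ref{eq.sub}), cutting at the first moment of each of these groups. Estimate the pairs by Lemma~\ref{l.pair} and the runs by~(\ref{eq.run}). We obtain
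$$
|F|_k\ \le\ \rho^s\,m^{3(s_1+s_2+1)-21s_1}.
$$
Since $2^{-\gamma L}\rho=\tau^L$, the norm of the term~(\ref{eq.term}) is at most
$$
\tau^k\,(\theta/\tau)^{k-sL}\,m^{3+3s_2-18s_1}.
$$
The sum of all $s-1$ gaps is less than $k$, so $k-sL\ge\frac L2s_2-L(s_1+1)$. As $2^{-11}\le\theta/\tau\le2^{-9}$, it follows that $(\theta/\tau)^{k-sL}\le m^{-4s_2+11(s_1+1)}$. The norm is therefore at most $\tau^km^{14-7s_1-s_2}\le m^{14}\tau^k$.
\eop

\subs{5.4. Restoring the sum rules}

We add two variables $v$ and $w$. Put $g_1(y,u,v)=(1-v)\,g(y,u)$. The polynomial $\prod_{j<k}(1-v^{2^j})$ has coefficients $\pm1$ at the exponents $0,\ldots,2^k-1$. Hence $|g_1^{[k]}|_k=|g^{[k]}|_k$.

\begin{lemma}\label{l.face}
Let $r(y,u,v,w)$ contain $w$ only with the exponents $2,3,4$, and let $\|r\|_1\le2^{-6}m^{-14}$. Then $\rho(g_1+r)=\tau$.
\end{lemma}
{\tt Proof.} The coefficient of $w^0$ in $(g_1+r)^{[k]}$ is $g_1^{[k]}$. So $\rho(g_1+r)\ge\tau$.

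For a polynomial $f$ in $y,u,v$, put
$$
\|f\|_*\ =\ \sup_{k\ge0}\ \max_{\eps_1,\ldots,\eps_k}\ \tau^{-k}\bigl\|T^{g_1}_{\eps_k}\cdots T^{g_1}_{\eps_1}f\bigr\|_1 .
$$
By Proposition~\ref{p.clock}, $\|f\|_1\le\|f\|_*\le m^{14}\|f\|_1$. Every operator $T^{g_1}_\eps$ has $*$-norm at most $\tau$.

The polynomials $f=\sum_{i=0}^3f_i(y,u,v)\,w^i$ form an invariant space for $g_1+r$ that contains $1$. On it we use the norm $\|f\|=\max_i2^i\|f_i\|_*$. Write a digit as $\eps=(\eps',e)$, where $e\in\{0,1\}$ corresponds to $w$. The $i$th component of $T^{g_1+r}_\eps f$ is
$$
T^{g_1}_{\eps'}f_{2i+e}\ +\ \bigl(D_\eps(rf)\bigr)_i ,
$$
where $f_j=0$ for $j>3$. For $i=0$ the second term vanishes, since $rf$ is divisible by $w^2$. So this component has $*$-norm at most $\tau\|f\|$. For $i\ge1$ we have $2i+e>i$. Since $\|f\|_1\le2\|f\|$, the $*$-norm of the component, multiplied by $2^i$, is at most
$$
\frac\tau2\,\|f\|\ +\ 8\,m^{14}\,\|r\|_1\cdot2\|f\|\ \le\ \Bigl(\frac\tau2+\frac14\Bigr)\|f\|\ \le\ \tau\|f\| .
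$$
Thus all transition operators have norm at most $\tau$.
\eop

{\tt Proof of Theorem~\ref{th.univ} for $n=4$.} Let $\beta(y)=\frac12(y^{-1}+2+y)$ be the mask of the hat function, and put $H=\beta(y)\beta(u)\beta(w)$. Then $\rho(H)=1$ and $\sigma(H)=\frac12$.

Let $q=2^{18}m^{28}$. The Deslauriers--Dubuc mask~\cite{DD} of order $2q$ is $(v^{-1}+2+v)^qS(v)$, where
$$
S(v)\ =\ 2\cdot4^{-q}\sum_{j=0}^{q-1}\binom{q-1+j}{j}\Bigl(\frac{2-v-v^{-1}}4\Bigr)^j .
$$
It is interpolatory and satisfies the sum rules. Moreover, $\|S\|_1\le4^{-q}\binom{2q}q\le q^{-1/2}$. Define
\begin{equation}\label{eq.mask}
\bc(y,u,v,w)\ =\ (v^{-1}+2+v)^q\,\Bigl(S(v)\,H(y,u,w)\ +\ w^{-3}(1-v)\,g(y,u)\Bigr).
\end{equation}
The first summand gives a tensor product of interpolatory masks with the sum rules. The second summand is odd in $w$, so it does not affect the interpolation property. It vanishes at $v=\pm1$, so it does not affect the sum rules.

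The mask $b=\bc/(1+v)^{2q}$ is a monomial times $g_1+r$, where $r=w^3SH$. We have $\|r\|_1\le8q^{-1/2}=2^{-6}m^{-14}$. By Lemma~\ref{l.face}, $\rho(b)=\tau$.

It remains to compute $\sigma(\bc)$, by the usual triangular reduction. Let $\cP_j$ consist of the polynomials of $\cP$ divisible by $(1-v)^j$. For $0\le j\le2q$,
$$
T^{\bc}_\eps\bigl((1-v)^jf\bigr)\ =\ (1-v)^j\,D_\eps\Bigl(\frac{\bc}{(1+v)^j}\,f\Bigr).
$$
So every $\cP_j$ is invariant, and the joint spectral radius on $\cP_{2q}$ is $\rho(b)=\tau$.

Let $j<2q$. Identify $\cP_j/\cP_{j+1}$ with a space of polynomials in $y,u,w$ by the map $(1-v)^jf\mapsto f|_{v=1}$. The polynomial $\bc/(1+v)^j$ vanishes at $v=-1$ and equals $2^{1-j}H$ at $v=1$. Hence the operators induced on the quotient are the transition operators of $2^{-j}H$. For $j\ge1$ their joint spectral radius is $2^{-j}\le\frac12$. For $j=0$ we need only the subspace $f(1,1,1,1)=0$, on which it is $\sigma(H)=\frac12$.

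The joint spectral radius of a block-triangular family is the maximum over the diagonal blocks. So $\sigma(\bc)=\max\{\frac12,\tau\}=\tau$, which is~(\ref{eq.main}).

In both constructions, assertion 1) follows from Theorem~A and $L>1/\gamma$. The numbers $L,\Delta,q$ are explicit elementary functions of $K,d,C$, and the masks are given by explicit formulas. This yields 3) and the bound on the running time.
\eop

\section{Undecidability and lower bounds for the regularity}\label{s.appl}

\subs{6.1. The H\"older exponent}

We use the undecidability of the emptiness problem for probabilistic automata of fixed size, due to Blondel and Canterini~\cite{BC}.

\smallskip
\noindent\textbf{Theorem C.} {\em There are numbers $d_0$ and $K_0$ for which the following problem is undecidable. Given $K_0$ rational column-stochastic matrices of size $d_0$, a rational probability vector $\bp$, a vector $\bq\in\{0,1\}^{d_0}$, and a rational $\mu\in(0,1)$, determine whether $\bq^TP\bp>\mu$ for some product $P$ of these matrices, possibly empty.}

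\begin{theorem}\label{th.undec}
Let $\gamma\in(0,1)$ be rational. There are an integer $m$ and finite sets $\Omega_1\subset\z$ and $\Omega_4\subset\z^4$ with the following property. No algorithm decides whether $\alpha(\varphi)\ge\gamma$ for a given convergent interpolatory scheme with rational coefficients, in either of the two classes:

\smallskip
\noindent\textbf{1)} univariate schemes with dilation $m$ and mask supported on $\Omega_1$;

\noindent\textbf{2)} four-variate schemes with dilation $2I$ and mask supported on $\Omega_4$.
\end{theorem}
{\tt Proof.} Take an instance of the problem of Theorem~C. Add one absorbing state, at which $\bq$ equals $1$, and give it half of the initial mass. This replaces $\mu$ by $(1+\mu)/2$. So we may assume that $\mu>\frac12$ and that the size is $d=d_0+1$.

Following~\cite{BT}, let $\cA$ consist of the stochastic matrices and of $B=\mu^{-1}\bp\,\bq^T$. In the $\ell_1$-operator norm, the stochastic matrices have norm $1$ and $B$ has norm at most $2$. So $1\le\rho\le2$.

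For a product $P$ of $l$ stochastic matrices,
$$
BPB\ =\ \kappa(P)\,B,\qquad \kappa(P)\ =\ \mu^{-1}\bq^TP\bp\ =\ \rho(PB)\ \le\ \rho^{\,l+1}.
$$
Hence every product of length $k$ from $\cA$ has $\ell_1$-norm at most $2\rho^k$, and~(\ref{eq.C}) holds with $C=2d$. If $\kappa(P)\le1$ for all $P$, then all products are bounded and $\rho=1$. Otherwise $\rho>1$.

Apply Theorem~\ref{th.univ}. Both schemes converge, and their dilations and supports do not depend on the instance. We have $\alpha(\varphi)=\gamma$ if $\rho=1$, and $\alpha(\varphi)<\gamma$ if $\rho>1$.
\eop

\subs{6.2. Continuity and convergence}

\begin{theorem}\label{th.conv}
Consider the following problems for interpolatory masks with rational coefficients that satisfy the sum rules.

\smallskip
\noindent\textbf{1)} Does a given four-variate subdivision scheme with dilation $2I$ converge?

\noindent\textbf{2)} Does a given univariate subdivision scheme, with a given integer dilation, converge?

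\noindent\textbf{3)} Does a given univariate refinement equation have a nonzero continuous compactly supported solution?

\smallskip
\noindent None of them can be solved in elementary time. Each of problems 1) and 2) is decidable if and only if the stability problem for rational matrices is decidable.
\end{theorem}
{\tt Proof.} Adding the matrix $\frac12I$ to a family replaces $\rho$ by $\max\{\rho,\frac12\}$. So Theorem~\ref{th.univ} with $\gamma=0$ applies to the families of Theorem~\ref{th.stab}. By Theorem~A and~(\ref{eq.main}), the answer to each of the three questions is positive exactly when $\rho(\cA)<1$. A composition of algorithms working in elementary time works in elementary time. Hence the first assertion follows from Theorem~\ref{th.stab}.

By Theorem~A, problems 1) and 2) are instances of the stability problem. Conversely, let $\cA$ be any rational family. Examine its products until we find either one with spectral radius greater than one, or a length $k$ at which all norms are less than $2^k$. By the Berger--Wang theorem and the definition of $\rho$, one of these eventually happens. In the first case $\cA$ is unstable. In the second case $\rho(\cA)<2$, and we apply Theorem~\ref{th.univ} to $\cA\cup\{\frac12I\}$.
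\eop

\begin{cor}\label{c.small}
For every $h$ one can construct, in time elementary in $h$, a convergent four-variate dyadic interpolatory scheme with rational coefficients such that
$$
0\ <\ \alpha(\varphi)\ \le\ 1/\tw(h).
$$
The same is true for univariate schemes with integer dilations.
\end{cor}
{\tt Proof.} Apply Theorem~\ref{th.univ} with $\gamma=0$ to the family from part 3) of Theorem~\ref{th.stab}, and use Theorem~A.
\eop

\begin{remark}
{\em The dyadic results extend to all $n\ge4$, by taking tensor products with the hat function. The univariate results extend to all orders of smoothness, for masks that are no longer interpolatory. Indeed, multiply the mask by $m^{-k}(1+y+\cdots+y^{m-1})^k$. The $k$th derivative of the new solution is the $k$th difference of $\varphi$. Since $\varphi$ has compact support, this difference is continuous, or H\"older continuous of a given order, exactly when $\varphi$ is. So for every fixed $k$, membership in $C^k(\re)$ cannot be decided in elementary time. It is also undecidable whether the H\"older exponent of the $k$th derivative is at least $\gamma$.}
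\end{remark}

\begin{remark}
{\em The H\"older exponent of a convergent interpolatory scheme can always be approximated to any accuracy. What is impossible is an exact procedure that works for all masks. Our masks are very large, so there is no conflict with the success of the algorithms of~\cite{GP,Me,MR} in practice. Two questions remain open. We do not know whether the stability problem, and hence the convergence of subdivision schemes, is decidable at all. Nor does our construction cover the dilation $2I$ in dimensions $n\le3$.}
\end{remark}

\bigskip
\begin{center}
\large{\textbf{Appendix}}
\end{center}

{\tt Proof of Lemma~\ref{l.norm}.} Let the given matrices $B_a$ have size $d$, and let $\mathfrak A$ be the algebra over $\mathbb Q$ generated by them and by $I$. It has a basis $W_1=I,W_2,\ldots,W_s$ consisting of products of length less than $d^2$. Define
$$
\iota(X)\ =\ (\tr XW_1,\ldots,\tr XW_s),\qquad X\in\mathfrak A .
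$$
The kernel of $\iota$ consists of those $X$ for which $\tr XY=0$ for all $Y\in\mathfrak A$. It is an ideal. So left multiplication by $B_a$ induces a linear operator on $\iota(\mathfrak A)$. Choose a basis of $\iota(\mathfrak A)$ among the vectors $\iota(W_j)$, and let $A_a$ be the matrix of that operator.

Let $P$ be a product of $k$ matrices $B_a$. The corresponding product of the $A_a$ maps $\iota(W_j)$ to $\iota(PW_j)$. Every product of length $l$ has spectral radius at most $\rho^{\,l}$, and $\rho\le2$. Therefore
$$
|\tr PW_jW_i|\ \le\ d\,4^{d^2}\rho^k .
$$
Passing to the chosen basis, we obtain~(\ref{eq.C}) with a constant $C$ that is computed by linear algebra and does not involve $\rho$. In particular, the joint spectral radius $\rho'$ of the $A_a$ is at most $\rho$.

Conversely, $\tr P^j$ is the first coordinate of $\iota(P^j)$, which is the image of $\iota(I)$ under a product of $jk$ matrices $A_a$. Hence
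$$
\rho(P)\ =\ \limsup_{j\to\infty}|\tr P^j|^{1/j}\ \le\ (\rho')^k .
$$
The Berger--Wang theorem gives $\rho\le\rho'$.
\eop

\end{document}
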